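# Existence and stability of Bragg-grating solitons in the true gap of a semilinear dual-core system

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Kerr core carrying a Bragg grating, coupled to a linear core with group velocity $c>0$ and an optional grating. Exact solitons of this system are known at $c=0$, while at $c\neq0$ their existence and stability have been explored numerically. We prove three results. The exact upper-gap solitons of the model with one grating do not persist at small $c>0$, because of an exponentially weak resonance. The true spectral gap is completely filled with solitons, for all values of the parameters and at every velocity below the critical one. Near the upper edge of this gap, the solitons are spectrally stable under an explicit condition on the linear spectrum, which admits arbitrarily large $c$. The last proof also applies to small-amplitude solitons of the single-core grating.

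## I. Introduction and formulation of the model

A fiber Bragg grating with the Kerr nonlinearity supports gap solitons, which are known in closed form [1] and have been observed [2]. Atai and Malomed [3] coupled such a fiber to a second, linear core. They obtained exact quiescent solitons when the group velocity $c$ in that core vanishes. For $c\ne0$ they computed profiles numerically and tested their stability by simulations, and they generated moving solitons through interactions.

Later numerical work gives a mixed picture. In variants of the model with one grating, solitons were reported in the upper and lower "gaps", but not in the central one [4]. This was so even though the outer gaps overlap a branch of the continuous spectrum at $c\neq0$. With gratings on both cores, solitons were found in the central gap only [5].

Rigorous results are scarce. For general coupled-mode systems, standing solitons have been constructed close to a band edge [6]. Stability has been proved for the integrable massive Thirring model [7] and for small solitons of the Soler model [8]. For nonintegrable gratings and Thirring-type equations, the stability results known to us rest on numerical or perturbative analysis [9,10]. Our objective is to treat the case $c\ne0$ by proofs.

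The model of Ref. [3], for the forward and backward waves $q=(u,v,\phi,\psi)^T$ in the two cores, is

$$
iq_t=\mathcal H(-i\partial_x)q-N(q),\qquad
\mathcal H(k)=\begin{pmatrix}k&-1&-\kappa&0\\-1&-k&0&-\kappa\\-\kappa&0&ck&-\lambda-i\mu\\0&-\kappa&-\lambda+i\mu&-ck\end{pmatrix},\tag{1}
$$

$$
N(q)=\big((|v|^2+\tfrac12|u|^2)u,\ (|u|^2+\tfrac12|v|^2)v,\ 0,\ 0\big)^T .
$$

Here $\kappa\neq0$ is the coupling between the cores, $\lambda+i\mu$ describes the grating in the linear core, and $c>0$. A *soliton* with velocity $W$ is a solution $q=e^{-i\omega t}Q(x-Wt)$ with $0\ne Q=(U,V,\Phi,\Psi)^T\in H^1(\mathbb R)$. It satisfies

$$
(\mathcal H_W-\omega)Q=N(Q),\qquad \mathcal H_W(k)=\mathcal H(k)-Wk=k\Gamma+\mathcal H(0),\tag{2}
$$

where $\Gamma={\rm diag}(1-W,-1-W,c-W,-c-W)$.

We first need the linear spectrum. The eigenvalues of $\mathcal H(k)$ are $\pm E_1(k)$ and $\pm E_2(k)$, with

$$
2E_{1,2}^2=1+\lambda^2+\mu^2+2\kappa^2+(1+c^2)k^2\mp\sqrt D,\tag{3}
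$$

$$
D=[(1-c^2)k^2+1-\lambda^2-\mu^2]^2+4\kappa^2[(1+c)^2k^2+(1+\lambda)^2+\mu^2],
$$

$$
E_1^2E_2^2=(\kappa^2-\lambda-ck^2)^2+(c-\lambda)^2k^2+\mu^2(1+k^2).\tag{4}
$$

By Eq. (4), a gap around $\omega=0$ is present unless $\mu=0$ and either $\kappa^2=\lambda$ or $c=\lambda<\kappa^2$. This corrects the criterion of Ref. [3], which, for instance, rules out a gap at $c=1$, $\lambda=\mu=0$, $\kappa>1$. Assuming that the gap is present, we define

$$
W_c=\inf_{k\ne0}\frac{E_1(k)}{|k|}\in(0,\min(1,c)],\qquad e_j=\min_k\,[E_j(k)-Wk],\qquad s_j=E_j(0).
$$

For $|W|<W_c$, the spectrum of $\mathcal H_W$ is the complement of the *true gap* $(-e_1,e_1)$. For $|W|>W_c$ it covers the real axis.

Section II shows that the exact solitons disappear when $c$ is switched on. In Section III we construct solitons at every point of the true gap. Section IV establishes their stability near its upper edge.

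## II. Exact solitons and their disappearance at small $c$

In this section $\lambda=\mu=W=0$, so that $s_{1,2}=(\sqrt{1+4\kappa^2}\mp1)/2$. At $c=0$, the upper gap $s_1<\omega<s_2$ is filled by the exact solitons [3]

$$
U_0=-V_0^*=\sqrt{2/3}\;p\,{\rm sech}(px-i\theta/2),\qquad p=\sin\theta,\qquad \cos\theta=z\equiv\omega-\kappa^2/\omega .\tag{5}
$$

At $c>0$ these frequencies belong to the continuous spectrum, where solitons are expected to be exceptional [11]. We prove the following.

**(A)** *Fix $\kappa\ne0$ and $\omega\in(s_1,s_2)$. There are $c_0,\delta>0$ such that, for $0<c<c_0$, no quiescent soliton of frequency $\omega$ satisfies $\sup_x(|U-U_0|+|V-V_0|)<\delta$.*

The obstruction is invisible at every order in $c$. We detect it by the established method of continuing the solution toward a complex pole [12]. Suppose that solitons exist along a sequence $c\to0$, with $(U,V)\to(U_0,V_0)$ uniformly.

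*Reduction.* The dispersion relation is quadratic in $k^2$, with constant term $(\omega^2-s_1^2)(\omega^2-s_2^2)<0$. Hence the spatial exponents of Eq. (2) form an imaginary pair and a real pair $\pm p_c$, and $p_c\to p$.

A soliton solves a linear system whose variable coefficients, $O(|Q|^2)$, are integrable. By Levinson's theorem [13], $Q$ is asymptotic at $-\infty$ to a nonzero multiple of the eigensolution with exponent $p_c$. That multiple determines $Q$, which is a convergent power series in $e^{p_cx}$ for large negative $x$. The soliton is therefore unique up to phase and translation.

Equation (2) is invariant under $Q\to-(V^*,U^*,\Psi^*,\Phi^*)^T$ and under $Q(x)\to Q^*(-x)$. After a phase rotation and a shift, both tending to zero with $c$, we thus have $V=-U^*$, $\Psi=-\Phi^*$ and $Q(-x)=Q^*(x)$.

Put $Y=\Phi+\kappa U/\omega$ and $k_*=\omega/c+\kappa^2/\omega$. Let $\tilde U,\tilde Y$ be the analytic continuations of $U^*,Y^*$ from the real axis. Then

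$$
U'=i(g+\kappa Y),\quad \tilde U'=-i(\tilde g+\kappa\tilde Y),\quad Y'=ik_*Y+\frac{i\kappa}{\omega}g,\quad \tilde Y'=-ik_*\tilde Y-\frac{i\kappa}{\omega}\tilde g,\tag{6}
$$

where $g=zU-\tilde U+\frac32U^2\tilde U$ and $\tilde g=z\tilde U-U+\frac32\tilde U^2U$. Since $Y$ vanishes at both infinities,

$$
\int_{-\infty}^\infty e^{-ik_*x}g\,dx=0 .\tag{7}
$$

Integrating the last two equations of (6) horizontally from $-\infty$, and then by parts, gives

$$
|Y|\lesssim c\Big(|g|+\int_{-\infty}^x|g'|\Big),\qquad |\tilde Y|\lesssim c\Big(|\tilde g|+\int_{-\infty}^x|\tilde g'|\Big).\tag{8}
$$

Constants implied by $\lesssim$ depend only on $\kappa$ and $\omega$.

*The linearized equation.* Let $d=(\pi-\theta)/(2p)$. In the strip $-d\le{\rm Im}\,x\le0$, the only singularity of $w_0=(U_0,\tilde U_0)$ is a pole at $-id$, where

$$
U_0=\frac{a}{x+id}+O(1),\qquad a=i\sqrt{2/3},\qquad \tilde U_0(-id)=\sqrt{2/3}.
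$$

For ${\rm Re}\,x\le0$, set $r=\min(1,|x+id|)$ and $\rho=e^{p\,{\rm Re}\,x/2}$. The difference $\delta w=(U,\tilde U)-w_0$ obeys $\delta w'=J\delta w+f$. Here $J$ is the traceless Jacobian of $(ig,-i\tilde g)$ at $w_0$, and $f$ collects the terms with $Y,\tilde Y$ and those nonlinear in $\delta w$.

One homogeneous solution is $w_1=w_0'$. A second one, $w_2$, with $\det(w_1,w_2)=1$, is defined near the pole by its first component $U_0'\int_{-id}^xJ_{12}(U_0')^{-2}dx$, where $J_{12}=i(\frac32U_0^2-1)$. Componentwise,

$$
|w_1|\lesssim\rho^2\,(r^{-2},1),\qquad |w_2|\lesssim\rho^{-2}(r,r^2).\tag{9}
$$

Writing $\delta w=m_1w_1+m_2w_2$, we have

$$
m_1'=\det(f,w_2),\qquad m_2'=\det(w_1,f),\qquad m_2(-\infty)=0,\qquad |m_1(0)|\lesssim|m_2(0)| .\tag{10}
$$

The last bound holds because the two components of $\delta w(0)$ are equal, while those of $w_1(0)$ are not.

*Continuation toward the pole.* Let $\eta(\tau)$ be the least constant such that, for ${\rm Re}\,x\le0$ and $-\tau\le{\rm Im}\,x\le0$,

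$$
|U-U_0|,\ |Y|\le\eta\rho r^{-2},\qquad |\tilde U-\tilde U_0|\le\eta\rho,\qquad |\tilde Y|\le\eta\rho r^{-1}.
$$

As long as the solution can be continued, $\eta$ is finite and continuous in $\tau$, because $p_c>p/2$.

On the real axis, Eq. (8) gives $|Y|\lesssim c(1+\eta)\rho$, and the nonlinear part of $f$ is $o(1)\eta\rho$. Equations (9) and (10) then yield $\eta\lesssim c(1+\eta)+o(1)\eta$. Hence $\eta(0)\lesssim c$.

Now let $B\ge1$ and $K=B^2$. Suppose that $\tau\le d-Kc$ and $\eta(\tau)\le Bc$. Since $r\ge Kc$, we have $|U|\lesssim\rho/r$, $|\tilde U|\lesssim\rho$ and $|\frac32\tilde U^2-1|\lesssim r$. Together with Eq. (6), these imply

$$
|g|,|U'|\lesssim\rho r^{-2},\qquad |\tilde g|,|\tilde U'|\lesssim\rho,\qquad |g'|\lesssim\rho r^{-3},\qquad|\tilde g'|\lesssim\rho r^{-1}.\tag{11}
$$

By Eq. (8), $|Y|\lesssim c\rho r^{-2}$ and $|\tilde Y|\lesssim c\rho r^{-1}$. Adding the nonlinear terms and using $B^2c\le r$, we find

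$$
|f_1|\lesssim\rho\,(cr^{-2}+B^2c^2r^{-4}),\qquad |f_2|\lesssim c\rho r^{-1},
$$

so that

$$
|m_2'|\lesssim c\rho^3r^{-3},\qquad |m_1'|\lesssim\rho^{-1}(c+B^2c^2r^{-2}).
$$

Integrate $m_2'$ horizontally from $-\infty$. Integrate $m_1'$ from $0$, first vertically and then horizontally. This gives $|m_2|\lesssim c\rho^3r^{-2}$ and $|m_1|\lesssim c\rho^{-1}$. By Eq. (9), $\eta(\tau)\le C_0c$, with $C_0$ independent of $B$, $\tau$ and $c$.

Fix a large $B\ge2C_0$. A bounded solution of Eq. (6) can always be continued slightly further. By continuity, it therefore extends down to $\tau=d-Kc$, with $\eta\le C_0c$. The reflection symmetry extends the solution and its bounds to ${\rm Re}\,x>0$.

*The resonant integral.* Set $x=-id+c\zeta$ with ${\rm Im}\,\zeta=K$. Locally uniformly in $\zeta$, we have $\tilde U\to\sqrt{2/3}$ and, along a subsequence, $cU\to h$. Equation (6) becomes $h'=i\sqrt{3/2}\,h^2$, and $|h(iK)-a/(iK)|\le C_0K^{-2}$. For large $B$ this forces $h=a/(\zeta-\zeta_0)$ with $|\zeta_0|<K$.

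Move the contour in Eq. (7) to this line. The bound on $g$ in Eq. (11) justifies passing to the limit:

$$
c\,e^{k_*d}\!\int e^{-ik_*x}g\,dx\ \to\ \sqrt{\tfrac32}\int_{{\rm Im}\,\zeta=K}\frac{a^2e^{-i\omega\zeta}}{(\zeta-\zeta_0)^2}\,d\zeta=2\pi\omega\sqrt{\tfrac23}\,e^{-i\omega\zeta_0}\neq0 .
$$

This contradicts Eq. (7) and proves (A).

The obstruction has size $c^{-1}e^{-\omega d/c}$, so it is easily missed in a computation. Statement (A) concerns small $c$, and it does not exclude embedded solitons of other shapes.

## III. Quiescent and moving solitons in the model with $c\ne0$

We return to arbitrary $c>0$, $\kappa\ne0$, $\lambda$ and $\mu$ for which the gap is present. With respect to the real scalar product, $N$ is the gradient of

$$
F=\tfrac18\big(|u|^4+|v|^4+4|u|^2|v|^2\big).
$$

A soliton will be called *fundamental* if it minimizes $\int F(Q)\,dx$ among all solitons with the same $\omega$ and $W$.

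**(B)** *For every $|W|<W_c$ and every $\omega\in(-e_1,e_1)$, a fundamental soliton exists. It is smooth and exponentially localized.*

We use the dual variational method [14]. The nonlinearity does not involve the linear core, so we first eliminate that core.

Since $\Gamma$ is invertible and $\omega$ is in the gap, $(\mathcal H_W-\omega)^{-1}$ is a convolution with a bounded, exponentially decaying kernel. Let $\mathcal K$ be its upper left $2\times2$ block. Regarding $F$ and $N$ as functions on $\mathbb C^2$, we can write Eq. (2) as $w=\mathcal KN(w)$ for $w=(U,V)$.

As a function of $(|u|,|v|)$, $F$ is increasing in each argument, and its Hessian determinant is a positive multiple of $2|u|^4+2|v|^4-|u|^2|v|^2$. Hence $F$ is strictly convex on $\mathbb C^2$. Its Legendre transform $F^\star$ is $C^1$ and homogeneous of degree $4/3$, with $\nabla F^\star=N^{-1}$ and $F^\star(N(w))=3F(w)$. On $L^{4/3}(\mathbb R;\mathbb C^2)$, consider the $C^1$ functional

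$$
I(g)=\int F^\star(g)\,dx-\tfrac12(g,\mathcal Kg),\qquad (g,h)={\rm Re}\int g^\dagger h\,dx .
$$

A nonzero critical point gives a solution $w=\mathcal Kg=N^{-1}(g)$, with $I(g)=\int F(w)$. Whenever $(g,\mathcal Kg)>0$,

$$
\max_{t>0}I(tg)=\frac{16}{27}\,\frac{\big(\int F^\star(g)\big)^3}{(g,\mathcal Kg)^2}.\tag{12}
$$

Such $g$ exist, since the symbol of $\mathcal K$ has the entry $\mathcal K_{11}(k)\sim1/[(1-W)k]>0$ as $k\to+\infty$.

Thus $I$ is positive on a small sphere and negative somewhere outside it. Let $m>0$ be the infimum of $\max I$ over paths from $0$ to points where $I<0$. The mountain-pass theorem without compactness [15] provides a sequence with $I(g_n)\to m$ and $I'(g_n)\to0$.

The identity $I(g)-\frac12I'(g)g=\frac13\int F^\star(g)$ shows that $g_n$ is bounded, that $\int F^\star(g_n)\to3m$, and that $(g_n,\mathcal Kg_n)\to4m$. Since

$$
\|\mathcal Kg_n\|_4\le\|\mathcal Kg_n\|_\infty^{2/3}\,\|\mathcal Kg_n\|_{4/3}^{1/3},
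$$

the norm $\|\mathcal Kg_n\|_\infty$ is bounded away from zero. Translate $g_n$ so that the same is true of $|\mathcal Kg_n(0)|$, and extract a weak limit $g$.

The kernel belongs to $L^4$. Hence $\mathcal Kg_n\to w=\mathcal Kg$ pointwise and boundedly, and $w\ne0$. The relation $I'(g_n)\to0$ means that $N^{-1}(g_n)-\mathcal Kg_n\to0$ in $L^4$. Therefore $g_n\to N(w)$ in $L^{4/3}_{\rm loc}$, and $w=\mathcal KN(w)$.

The corresponding four-component solution $Q$ of Eq. (2) and its derivative lie in $L^{4/3}$, so $Q$ vanishes at infinity. It is a homoclinic orbit of a smooth ordinary differential equation with a hyperbolic equilibrium. It is consequently smooth and exponentially localized.

Lower semicontinuity gives $\int F(w)\le m$. Conversely, for any soliton $w$, Eq. (12) with $g=N(w)$ gives $m\le\max_tI(tg)=\int F(w)$. The constructed soliton is thus fundamental, and (B) is proved. We also see that the right-hand side of Eq. (12) bounds $\int F$ from above for every fundamental soliton.

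In particular, the central gap of the model with one grating is never empty, for any $c>0$ and $\kappa\neq0$.

## IV. Stability of the solitons

Write the derivative of the nonlinearity as $dN(Q)h=M_1h+M_2h^*$, where $M_1=M_1^\dagger$ and $M_2=M_2^T$. On the first two components,

$$
M_1=\begin{pmatrix}|U|^2+|V|^2&UV^*\\U^*V&|U|^2+|V|^2\end{pmatrix}\ge\tfrac12(|U|^2+|V|^2).\tag{13}
$$

A perturbation $ae^{-i\Omega t}+be^{i\Omega^*t}$ of $Q$ obeys

$$
(\mathcal H_W-\omega-\Omega)a=M_1a+M_2b^*,\qquad(\mathcal H_W-\omega+\Omega^*)b=M_1b+M_2a^*.\tag{14}
$$

Since the potentials decay, any nonreal spectrum consists of eigenvalues. The soliton is *spectrally stable* if there are none. We impose the following condition on the linear spectrum.

**(S)** *The bands are simple, that is, $\lambda+i\mu\ne-1$. Each function $E_j(k)-Wk$ has exactly one critical point $k_j$, with second derivative $2\alpha_j>0$. Finally, $e_2<3e_1$.*

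**(C)** *If $|W|<W_c$ and (S) holds, all fundamental solitons with $\omega$ sufficiently close to the upper edge $e_1$ are spectrally stable.*

The inequality in (S) has a simple meaning. A soliton may trap a mode near the edge $e_2$, and four-wave mixing couples that mode to the frequency $2e_1-e_2$. The inequality keeps this frequency inside the gap. Resonances of this kind were identified as a source of instability in periodic potentials in Ref. [16]. The division of the proof into the origin and the embedded thresholds follows Ref. [8]. The symmetry used there to control the thresholds is not available here, and we rely on the sign in Eq. (13).

Below, $\omega=e_1-\epsilon^2$, and $C,\gamma>0$ denote constants independent of $\epsilon$. Note that an eigenvector of $\mathcal H_W(k)$ cannot vanish in the nonlinear core, because $\kappa\ne0$.

*The Green's function.* Let $G_s(x)$ be the kernel of $(\mathcal H_W-s)^{-1}$. The thresholds are the band minima $e_j$ and the band maxima $-e_j$, the latter attained at $k=-k_j$. We need three estimates.

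1. If $0<|{\rm Im}\,s|\le1$ and $s$ keeps a fixed distance from the thresholds, then $|G_s|\le C$.
2. For nonreal $s$ near $-e_j$, write $s+e_j=\alpha_j\nu^2$ with ${\rm Re}\,\nu>0$, and let $\chi$ be a unit eigenvector at the band maximum. Then $|G_s|\le C/|\nu|$, and
$$
\Big|G_s(x)+\frac{\chi\chi^\dagger}{2\alpha_j\nu}\,e^{-ik_jx-\nu|x|}\Big|\le C(1+|\nu x|).\tag{15}
$$
3. For $s=\omega$, we have $|G_s(x)|\le C\epsilon^{-1}e^{-\gamma\epsilon|x|}$.

For bounded $s$, evaluate the Fourier integral by residues at the roots of $\det(\mathcal H_W(k)-s)=0$. Roots that stay away from the real axis contribute $O(e^{-\gamma|x|})$. A root approaching a real point where the band has nonzero slope is simple, and its contribution is bounded.

Near a maximum, the band is $-e_j-\alpha_j\ell(k)^2$, where $\ell$ is real analytic and $\ell'(-k_j)=1$. The two merging roots are $-k_j\pm i\nu+O(\nu^2)$, lying in the upper and lower half-planes respectively. Their residues are $\mp(\chi\chi^\dagger+O(\nu))/(2i\alpha_j\nu)$, which gives estimate 2. The same calculation at $e_1$, where the remaining roots are nonreal, gives estimate 3.

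For large $|{\rm Re}\,s|$, let $A_s=\Gamma^{-1}(s-\mathcal H(0))$. Since $A_s/s\to\Gamma^{-1}$, there are spectral projections $P_\pm$ of $A_s$ converging to the coordinate projections on which $\pm\Gamma>0$. The form $h^\dagger\Gamma h$ is uniformly definite on their ranges. Along $h=e^{iA_sx}h_0$, its derivative is $-2\,{\rm Im}\,s\,|h|^2$. For ${\rm Im}\,s>0$ it follows that $G_s=\pm ie^{iA_sx}P_\pm\Gamma^{-1}$ on $\pm x>0$, and that this kernel is uniformly bounded. Taking adjoints covers ${\rm Im}\,s<0$ and completes estimate 1.

*The shape of the soliton.* Put $X=\epsilon x$ and $Q=\epsilon e^{ik_1x}R_\epsilon(X)$. Then $R_\epsilon=T_\epsilon N(R_\epsilon)$, where $T_\epsilon$ has the symbol $\epsilon^2[\mathcal H_W(k_1+\epsilon l)-\omega]^{-1}$. By estimate 3, its kernel is at most $Ce^{-\gamma|X|}$.

Let $\xi$ be a unit eigenvector at the edge, and let $T_0=\xi\xi^\dagger(1-\alpha_1\partial_X^2)^{-1}$. We expand the band for small $|\epsilon l|$, and elsewhere use that the symbol is $O(\epsilon/|l|)$. This gives

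$$
\|T_\epsilon-T_0\|_{L^2\to H^1}=O(\epsilon).\tag{16}
$$

Up to phase and translation, the only nonzero $H^1$ solution of $R=T_0N(R)$ is

$$
R_0=\xi A,\qquad A=\sqrt{2/\beta}\ {\rm sech}(X/\sqrt{\alpha_1}),\qquad\beta=4F(\xi)>0 .
$$

Taking $g=N(R_0)$ in the rescaled Eq. (12), we obtain

$$
\int F(R_\epsilon)\le\int F(R_0)+o(1).\tag{17}
$$

Thus $N(R_\epsilon)$ is bounded in $L^{4/3}$. Young's inequality then bounds $R_\epsilon$ in $L^2\cap L^\infty$, and Eq. (16) bounds it in $H^1$. Moreover, $\|R_\epsilon\|_\infty\le C\|R_\epsilon\|_\infty^3$, so its maximum is bounded below.

After suitable translations and phase rotations, $R_\epsilon$ therefore converges weakly to $R_0$ along a subsequence. By Eq. (17), no part of $\int F$ escapes to infinity. Hence $N(R_\epsilon)\to N(R_0)$ in $L^2$, and

$$
R_\epsilon\to R_0\ \text{ in }H^1,\qquad |R_\epsilon(X)|\le Ce^{-\gamma|X|}.\tag{18}
$$

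To obtain the pointwise bound, multiply $|R_\epsilon|\le Ce^{-\gamma|\cdot|}*|R_\epsilon|^3$ by the weight $\min(e^{\gamma|X|/2},L)$. The contribution from outside a fixed interval can be absorbed on the left, since $R_\epsilon$ is uniformly small there. Then let $L\to\infty$ and decrease $\gamma$.

*Location of a possible instability.* Suppose that nonreal eigenvalues $\Omega$ exist along a sequence $\epsilon\to0$. Interchanging $a$ and $b$ if necessary, we take ${\rm Re}\,\Omega\ge0$. Multiply Eqs. (14) by $a^\dagger$ and $b^\dagger$ respectively, integrate, and compare imaginary parts. This gives

$$
\|a\|_2=\|b\|_2,\qquad |{\rm Im}\,\Omega|\le C\epsilon^2.\tag{19}
$$

Passing to subsequences, we have $\Omega\to\Omega_*\in[0,\infty]$, and one of three cases occurs.

*Case 1: $\Omega_*<2e_1$ and ${\rm Re}\,\Omega/\epsilon^2\to\infty$.* The distance from $\omega-\Omega^*$ to the spectrum of $\mathcal H_W$ is much larger than $\epsilon^2$. The second of Eqs. (14) gives $\|b\|_2=o(\|a\|_2+\|b\|_2)$, contradicting Eq. (19).

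*Case 2: $\Omega_*\ge2e_1$.* Normalize the eigenfunction by $\sup(|a|+|b|)/(1+X^2)=1$. The right-hand sides of Eqs. (14) are then $O(\epsilon^2e^{-\gamma|X|})$, and hence $O(\epsilon)$ in $L^1(dx)$.

Because $e_1+\Omega_*\ge3e_1>e_2$, estimate 1 gives $\|a\|_\infty=O(\epsilon)$. Estimates 1 and 2 give $\|b\|_\infty\to0$ as well, which is impossible, unless $s=\omega-\Omega^*$ tends to some $-e_j$ with $n=\nu/\epsilon$ bounded. In that event, Eq. (15) yields

$$
b=\chi e^{-ik_jx}y(X)+O\big(\epsilon(1+|X|)\big),\qquad y=-\frac1{2\alpha_jn}\,e^{-n|\cdot|}*f,\tag{20}
$$

where

$$
f=\chi^\dagger M_1(R_\epsilon)\chi\,y+O(\epsilon e^{-\gamma|X|})=O(e^{-\gamma|X|}).
$$

Both $y(0)$ and $y'$ are uniformly bounded, so a subsequence converges locally. The limit, again called $y$, is nonzero, because the supremum in the normalization is attained at bounded $X$. With $n$ now denoting its limiting value, ${\rm Re}\,n\ge0$, we have

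$$
-y''+n^2y+\mathcal Vy=0,\qquad \mathcal V=\alpha_j^{-1}\chi^\dagger M_1(R_0)\chi .\tag{21}
$$

By Eq. (13), $\mathcal V$ is a *positive* multiple of $A^2$. By Eq. (20), $y'\pm ny$ decays exponentially as $X\to\pm\infty$. Multiplying Eq. (21) by $y^*$ and integrating gives, as $L\to\infty$,

$$
\int_{-L}^L\big(|y'|^2+(n^2+\mathcal V)|y|^2\big)dX+n\big(|y(L)|^2+|y(-L)|^2\big)\to0 .
$$

If $n=0$, this forces $y=0$. Otherwise, multiply by $n^*$ and take the real part:

$$
{\rm Re}\,n\int_{-L}^L\big(|y'|^2+(|n|^2+\mathcal V)|y|^2\big)dX+|n|^2\big(|y(L)|^2+|y(-L)|^2\big)\to0 .
$$

If ${\rm Re}\,n>0$, then again $y=0$. If $n$ is imaginary, $y$ and $y'$ vanish at infinity, and Gronwall's inequality for $|y'|^2+|n|^2|y|^2$ gives $y=0$. Case 2 is therefore impossible.

*Case 3: $\Lambda=\Omega/\epsilon^2$ has a finite limit $\Lambda_0$.* Rescale $a$ and $b$ as we rescaled $Q$, and normalize $\|a\|_2=\|b\|_2=1$. With $M_{1,2}$ evaluated at $R_\epsilon$,

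$$
a=T_\epsilon(\Lambda a+M_1a+M_2b^*),\qquad b=(1+\Lambda^*T_\epsilon)^{-1}T_\epsilon(M_1b+M_2a^*).\tag{22}
$$

The inverse converges in norm, since $T_0\ge0$ and ${\rm Re}\,\Lambda_0\ge0$. By Eqs. (16) and (18), $a$ and $b$ are bounded in $H^1$, and the terms containing $M_{1,2}$ converge strongly in $L^2$. Hence $b$ converges strongly, to a limit of norm one.

The limit of $(a,b^*)$ has the form $(\xi f,\xi^*h)$, with $(f,h)\ne0$ in $L^2$ and

$$
L_+(f+h)=\Lambda_0(f-h),\qquad L_-(f-h)=\Lambda_0(f+h),
$$

$$
L_+=1-\alpha_1\partial_X^2-3\beta A^2,\qquad L_-=1-\alpha_1\partial_X^2-\beta A^2 .
$$

This is the linearization about the soliton of the cubic Schrödinger equation. It has no nonzero $L^2$ eigenvalues, embedded ones included, and $\ker L_-$ and $\ker L_+$ are spanned by $A$ and $A'$ respectively [17]. Thus $\Lambda_0=0$.

It remains to exclude a splitting of the zero eigenvalue. Write Eqs. (22) as $\mathcal L_\epsilon Z=\Lambda\sigma Z$, where $Z=(a,b^*)$, $\sigma={\rm diag}(1,-1)$, and $\mathcal L_\epsilon$ is self-adjoint. Let $\mathcal L_0$ be the limiting operator, acting on pairs $(\xi f,\xi^*h)$.

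The compactness argument just used also shows the following. If a sequence is bounded in $L^2$ and its image under $\mathcal L_\epsilon$ converges strongly, then a subsequence converges strongly to a solution of the limiting equation. In particular, $Z\to Z_0\in\ker\mathcal L_0$, with $Z_0\neq0$.

The symmetry modes $Z_1=(iR_\epsilon,-iR_\epsilon^*)$ and $Z_2=(R_\epsilon',R_\epsilon'^*)$ belong to $\ker\mathcal L_\epsilon$. They converge to a basis $Z_1^0,Z_2^0$ of $\ker\mathcal L_0$. They also satisfy $\langle Z_i,\sigma Z_j\rangle=0$ for all $i,j$, because $\int(|R_\epsilon|^2)'dX=0$.

Decompose $Z=\hat Z+\Lambda S$, where $\hat Z$ is in their span and $S$ is orthogonal to it. Then $\mathcal L_\epsilon S=\sigma Z$. The sequence $S$ is bounded, since otherwise $S/\|S\|$ would converge to a unit vector both in $\ker\mathcal L_0$ and orthogonal to it. Hence $S\to S_0$, with $\mathcal L_0S_0=\sigma Z_0$.

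Since $\Lambda\ne0$, self-adjointness gives $\langle Z_j,\sigma Z\rangle=0$, and therefore $\langle Z_j,\sigma S\rangle=0$. Writing $Z_0=c_1Z_1^0+c_2Z_2^0$, we find in the limit

$$
c_1\langle A,L_+^{-1}A\rangle=0,\qquad c_2\langle A',L_-^{-1}A'\rangle=0 .
$$

However, $L_+(A+XA')=-2A$ and $L_-(XA)=-2\alpha_1A'$. The two scalar products thus equal $-\|A\|_2^2/4$ and $\|A\|_2^2/(4\alpha_1)$. It follows that $Z_0=0$, a contradiction. This completes the proof of (C).

*Explicit stability regions.* As a function of $k^2\ge0$, $\sqrt D$ is the square root of a positive polynomial of degree at most two, so it is convex or concave. Hence $dE_j^2/d(k^2)$ is monotonic, and its limit at infinity, $1$ or $c^2$, is positive. It is therefore positive everywhere if it is positive at $k=0$. There, Eqs. (3) and (4) give

$$
\frac{dE_j^2}{d(k^2)}=\frac{(1+c^2)s_j^2-(c^2+\lambda^2+\mu^2-2c\kappa^2)}{s_j^2-s_{3-j}^2}.
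$$

For $j=2$ this is always positive, since $s_2^2>\max(1,\lambda^2+\mu^2)$. Consequently, for $\lambda+i\mu\neq-1$, condition (S) holds at $W=0$, and at all sufficiently small velocities, provided that

$$
s_2<3s_1,\qquad (1+c^2)s_1^2<c^2+\lambda^2+\mu^2-2c\kappa^2 .\tag{23}
$$

Three cases deserve mention.

- **No grating in the linear core.** For $\lambda=\mu=0$, the inequalities (23) become
$$
\tfrac34<\kappa^2<2,\qquad c>\frac{\kappa^2+s_1\sqrt{2(1+s_1)}}{1-s_1^2}.
$$
At $\kappa=1$, stable solitons thus exist just below $\omega=s_1\approx0.618$ for every $c\ge3.42$. By comparison, the simulations of Ref. [3] found the limit $c_{\max}\approx4.2$ at $\kappa=1$ and $\omega=1.6$, a frequency inside the continuous spectrum.

- **Linearly identical cores.** For $c=\lambda=1$, $\mu=0$ and $|\kappa|<1$, we have $e_{1,2}=\sqrt{1-W^2}\mp|\kappa|$. Condition (S) is then exactly $W^2+4\kappa^2<1$.

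- **A single core.** The proofs of (B) and (C) apply unchanged to the two-component system, where the band $E_2$ is absent. Its soliton is unique up to phase and translation, by the argument of Section II, and hence coincides with that of Ref. [1]. These classical solitons are therefore spectrally stable at small amplitude, for every velocity $|W|<1$.

## V. Conclusion

We have proved that, for every $c>0$, the true gap of the semilinear dual-core system carries exponentially localized solitons at all its frequencies and at all velocities below $W_c$. The exact upper-gap solitons of the limit $c=0$ do not continue to small positive $c$. Near the upper edge of the true gap, the fundamental solitons are spectrally stable under condition (S). This covers quiescent and moving solitons, cores with equal group velocities and gratings, and arbitrarily large $c$ in the model with one grating.

The stability result is spectral, and its range of frequencies has not been estimated. It does not cover $c=1$ with no grating in the linear core. The mechanism of Ref. [16] suggests a weak oscillatory instability when $e_2>3e_1$, but we have not proved this. Stability deep inside the gap, and nonlinear stability, remain open.
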